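# Exactly Linear Models for Count Time Series

Claude

*Autonomous unpublished manuscript*

## Abstract

The usual autoregressive moving average (ARMA) analogues for unbounded counts have a linear conditional mean but no negative autocorrelation. Softplus and Tobit models gain negative autocorrelation by settling for approximate linearity. In this paper, we determine when this sacrifice is necessary. For causal and invertible ARMA coefficients of any order and any signs, an unbounded count process with exactly this linear conditional mean exists if and only if all tail sums of the Wold coefficients are non-negative. If so, the process can be chosen stationary and ergodic with a Poisson marginal distribution, for every sufficiently large mean. If not, every exactly linear process is bounded by a multiple of its mean. Under a strict form of the criterion, all nearly normal log-concave marginals are attained, which covers binomial and negative-binomial counts. As a consequence, every ARMA autocorrelation function is a uniform limit of autocorrelation functions of exactly linear Poisson processes with one more autoregressive and one more moving average term. In particular, the lag-1 autocorrelation of such processes can be arbitrarily close to −1.

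## 1 Introduction

Let $\{X_t\mid t\in\mathbb Z\}$ be a stationary process with values in $\mathbb N_0=\{0,1,\ldots\}$, and let $\mathcal F_t=\sigma(X_t,X_{t-1},\ldots)$. Many models for such counts imitate ARMA processes by making $E(X_t\mid\mathcal F_{t-1})$ a linear function of the past. The linear forecast is then the optimal one, and the autocorrelation function (ACF) solves the Yule–Walker equations (Grunwald et al., 2000). Examples are the integer-valued autoregressions of McKenzie (1985) and Du & Li (1991), and the integer-valued generalized autoregressive conditional heteroscedasticity (INGARCH) models of Ferland et al. (2006). The mixture autoregressions of Zhu & Joe (2006) and Weiß (2008) combine linearity with Poisson marginals. All these models for unbounded counts have non-negative coefficients and a non-negative ACF.

Three routes to negative autocorrelation have been explored.

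- One may prescribe the marginal distribution and give up linearity, as in the renewal and latent Gaussian constructions (Cui & Lund, 2009; Jia et al., 2023; Kong & Lund, 2023).
- One may keep linearity and admit negative observations, as in the rounding models of Weiß & Zhu (2024b).
- One may keep the range $\mathbb N_0$ and aim at approximate linearity. This is done by the softplus models (Weiß et al., 2022; Lu & Zhu, 2026) and the Tobit models (Weiß & Zhu, 2024a; Weiß et al., 2026).

The starting point of this paper is the Tobit INGARCH model of Weiß & Zhu (2024a), whose closeness to linearity was assessed numerically for the orders $(1,0)$ and $(1,1)$. It raises a basic question. *For which signed coefficients does an unbounded count process with exactly linear conditional mean exist at all?* For a first-order autoregression, a negative coefficient obviously bounds the counts. For general orders, the known positivity conditions refer to particular generating mechanisms. Nelson & Cao (1992) require non-negative weights on all past observations. Tsai & Chan (2007) characterize when the moving average weights are non-negative, which is the relevant condition for non-negative noise. Seo (2026) studies how the support of the innovations restricts linear processes in a cone, and Lu & Sun (2025) study the compatibility of linear conditional specifications for count vectors. To our knowledge, no criterion is available when the conditional distribution is left free.

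We give such a criterion, and we show that additionally requiring a Poisson marginal with a large mean imposes no further restriction on the coefficients. The criterion rules out all first-order specifications with negative autocorrelation, so an approximation such as the Tobit approach cannot be avoided for them. But it does not rule out negative autocorrelation. The coefficients that satisfy it approximate every ARMA ACF.

Section 2 introduces exactly linear processes and the criterion. Section 3 presents the existence theorems, and Section 4 applies them to negative autocorrelation. Section 5 discusses extensions, and Section 6 concludes. The proofs are collected in the Appendix.

## 2 The Class of Exactly Linear Count Processes

Consider the INGARCH$(p,q)$ recursion
$$
M_t=\alpha_0+\sum_{i=1}^p\alpha_iX_{t-i}+\sum_{j=1}^q\beta_jM_{t-j}\tag{2.1}
$$
with coefficients of arbitrary signs. Put $\alpha(s)=\sum_{i=1}^p\alpha_is^i$ and $\beta(s)=\sum_{j=1}^q\beta_js^j$. We assume causality and invertibility throughout, i.e., neither $1-\alpha(s)-\beta(s)$ nor $1-\beta(s)$ vanishes for $|s|\le1$. Define
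$$
\psi(s)=\frac{1-\beta(s)}{1-\alpha(s)-\beta(s)}=\sum_{j\ge0}\psi_js^j,\qquad \frac1{\psi(s)}=1-\sum_{j\ge1}\pi_js^j .
$$
Both coefficient sequences decay geometrically, $\psi_0=1$, and $\psi(1)>0$. Every causal and invertible ARMA transfer function arises in this way. We replace the intercept by $\mu=\alpha_0/(1-\alpha(1)-\beta(1))$ and assume $\mu>0$.

For a stationary integrable process $\{X_t\}$, the stationary solution of (2.1) and the errors $\varepsilon_t=X_t-M_t$ satisfy
$$
M_t=\mu+\sum_{j\ge1}\pi_j(X_{t-j}-\mu),\qquad X_t=\mu+\sum_{j\ge0}\psi_j\varepsilon_{t-j}.\tag{2.2}
$$
We call $\{X_t\}$ *exactly linear* if $E(X_t\mid\mathcal F_{t-1})=M_t$. Then $E(X_t)=\mu$, and the $\varepsilon_t$ are martingale differences. If the variance is finite and positive, the ACF is that of the ordinary ARMA model,
$$
\rho(h)=\sum_j\psi_j\psi_{j+h}\Big/\sum_j\psi_j^2 .
$$

The decisive quantities are the tail sums
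$$
T_h=\sum_{j\ge h}\psi_j,\qquad h\in\mathbb N_0,
$$
which are familiar from the decomposition of Beveridge & Nelson (1981). If the series has stayed at the level $x$ for a long time, its $h$-step forecast is $\mu+(x-\mu)T_h/T_0$. This suggests the following condition and its strict version.

**(T)** $T_h\ge0$ for all $h\in\mathbb N_0$.

**(T+)** There are $c,C>0$ and $\tau\in(0,1)$ such that $c\tau^h\le T_h\le C\tau^h$ for all $h\in\mathbb N_0$.

**Remark 1.** Suppose that every count has positive conditional probability given the past, as under a conditional Poisson distribution. Then $X_{t-j}$ can be arbitrarily large and be followed by zeros, so $M_t\ge0$ forces all $\pi_j\ge0$. This is the situation of Nelson & Cao (1992). It implies $\psi_j\ge0$, and hence both (T) and $\rho(h)\ge0$. Exactly linear processes with negative autocorrelation must therefore have a restricted conditional support, although their marginal support can be all of $\mathbb N_0$.

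## 3 Existence of Exactly Linear Count Processes

### 3.1 Negative Tail Sums and Boundedness

Our first result applies to every non-negative process, linear or not. We write $x_+=\max\{0,x\}$.

**Theorem 1.** *Suppose that (T) fails. Then there is a constant $C$, depending only on $\psi$, such that every stationary, integrable and non-negative process satisfies*
$$
E(X_t-C\mu)_+\ \le\ C\,E\big|E(X_t\mid\mathcal F_{t-1})-M_t\big|.\tag{3.1}
$$
*In particular, if the process is exactly linear, then $X_t\le C\mu$ almost surely.*

The proof is given in Appendix A.1. Inequality (3.1) is a lower bound on the non-linearity of all unbounded models. For Poisson marginals with mean $\mu\ge1$, for example, the mean absolute departure from linearity is at least $e^{-C'\mu}$, where $C'$ depends only on $\psi$.

### 3.2 Poisson Marginal Distribution

The main result states that Theorem 1 describes the only obstruction.

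**Theorem 2.** *For every causal and invertible $\psi$, the following statements are equivalent.*

*(a) Condition (T) holds.*

*(b) For some $\mu>0$, there is an exactly linear non-negative process whose marginal distribution has unbounded support.*

*(c) There is a $\mu_0$ such that, for every $\mu\ge\mu_0$, there is a stationary, ergodic and exactly linear count process with $X_t\sim\mathrm{Poi}(\mu)$.*

The implication (c)⇒(b) is trivial, and (b)⇒(a) follows from Theorem 1. The implication (a)⇒(c) is proved in Appendices A.2–A.6. A lower bound on the mean is needed in general, because $E(X_tX_{t+h})\ge0$ gives $\rho(h)\ge-\mu$ for Poisson marginals.

The proof builds the process from finite blocks. Condition (T) yields blocks that climb to any prescribed count and return without ever producing a negative forecast. A separation argument in the spirit of Strassen (1965) shows that suitable mixtures of blocks reproduce the target distribution. Its key step is a rigidity property of the normal distribution (Lemma 3). The blocks are then concatenated, in a way reminiscent of Blackwell (1956).

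**Remark 2.** If $q=0$, the process in (c) can be taken to be a Markov chain of order $p$. Replace it by the chain with the same law of $(X_{t-p},\ldots,X_t)$. This preserves the marginal distribution and the conditional mean. Since the original process is ergodic, the chain is irreducible on its support.

### 3.3 Log-Concave Marginal Distributions

A probability mass function (PMF) $F$ on $\mathbb N_0$ is *log-concave* if its support is an interval of integers and $F(x)^2\ge F(x-1)F(x+1)$ for all $x\geq 1$.

**Theorem 3.** *Suppose that (T+) holds. Then there is an $\eta>0$, depending only on $\psi$, with the following property. Let $F$ be a log-concave PMF on $\mathbb N_0$ with mean $\mu$ and variance $\sigma^2>0$, whose Kolmogorov distance from $N(\mu,\sigma^2)$ is at most $\eta$. Then $F$ is the marginal distribution of a stationary, ergodic and exactly linear count process.*

Theorem 3 is proved together with Theorem 2. It covers all binomial distributions with a sufficiently large variance, and negative-binomial distributions with a fixed dispersion ratio and a sufficiently large mean.

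## 4 On Negative Autocorrelation

**Example 1.** For $(p,q)=(1,1)$, we have
$$
T_h=\frac{\alpha_1(\alpha_1+\beta_1)^{h-1}}{1-\alpha_1-\beta_1},\qquad h\ge1 .
$$
So (T) holds if and only if $\alpha_1=0$, or $\alpha_1>0$ and $\alpha_1+\beta_1\ge0$. A negative feedback coefficient is possible, but a negative ACF is not. Among the pairs $(\alpha_1,\beta_1)$ tabulated by Weiß & Zhu (2024a), the pair $(0.45,-0.25)$ admits exactly linear Poisson processes. The pair $(0.25,-0.45)$ and all pairs with $\alpha_1<0$ admit no exactly linear unbounded process.

**Example 2.** Let $\psi(s)=1-as+as^2$ with $0<a<1$, i.e., $(\alpha_1,\alpha_2)=(-a,a)$ and $(\beta_1,\beta_2)=(a,-a)$. The tail sums are $1,0,a,0,0,\ldots$, so (T) holds. Theorem 2 gives exactly linear Poisson processes with
$$
\rho(1)=-\frac{a(1+a)}{1+2a^2},
$$
which equals $-1/2$ for $a=1/2$.

This example also shows that (T+) cannot be replaced by (T) in Theorem 3. Put $b=\mu/a$. The one- and two-step forecasts of an exactly linear count process are non-negative, so $-b\le\varepsilon_t\le\varepsilon_{t-1}+b$. The conditional Markov inequality for $\varepsilon_t+b$ gives
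$$
P(\varepsilon_t>kb)\le\frac{P(\varepsilon_{t-1}>(k-1)b)}{k+1},\qquad k\ge 1,
$$
and hence $P(\varepsilon_t>kb)\le1/(k+1)!$. Thus $X_t$ has all exponential moments and cannot be negative binomial.

One additional autoregressive root, almost cancelled by a moving average root, removes the obstruction of Theorem 1 while hardly changing the ACF.

**Corollary 1.** *Let $\rho$ be any ACF that has a spectral density, and let $\epsilon>0$. Then there is a causal and invertible ARMA transfer function that satisfies (T+) and whose ACF $\tilde\rho$ obeys*
$$
\sup_h|\tilde\rho(h)-\rho(h)|<\epsilon .
$$
*Hence $\tilde\rho$ is the ACF of stationary, ergodic and exactly linear count processes with Poisson marginals of every sufficiently large mean, and with every marginal covered by Theorem 3. If $\rho$ belongs to a causal and invertible ARMA$(p',q')$ model, the order $(p'+1,q'+1)$ suffices.*

The proof is given in Appendix A.7. In particular, exactly linear Poisson processes of ARMA order $(2,1)$ approximate the ACF $\rho(h)=\alpha^h$ for every $\alpha\in(-1,0)$.

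## 5 Possible Extensions

First, the equivalence of (a) and (b) in Theorem 2 is not specific to counts. It applies to durations and to squared returns as well. For instance, attaching independent symmetric signs to $\sqrt{X_t}$ gives a martingale difference sequence with conditional variance $M_t$. So (T) also decides which signed GARCH recursions can be the conditional variance of an unbounded stationary process with finite variance, if the standardized returns need not be independent.

Second, our existence proof uses compactness. It gives no numerical values for $\mu_0$ and $\eta$, no closed-form transition probabilities, and no mixing rate. Parametric families with these features would be needed for likelihood inference.

Third, the corresponding questions for multivariate counts and for long memory remain open.

## 6 Conclusions

Exact linearity is compatible with unbounded counts precisely when the tail sums of the Wold coefficients are non-negative, and then it is also compatible with Poisson marginals of every large mean. The first-order specifications with negative autocorrelation that motivated the Tobit approach violate this condition, so their non-linearity is unavoidable. With one more pair of parameters, however, every ARMA ACF can be matched as closely as desired by exactly linear count processes.

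## A Appendices

### A.1 Proof of Theorem 1

Let $T_h<0$, and put $A=-T_h/T_0>0$ and $R_t=E(X_t\mid\mathcal F_{t-1})-M_t$. By (2.2),
$$
0\le E(X_{t+h}\mid\mathcal F_t)\le\mu+\sum_{j\ge0}\psi_{h+j}\varepsilon_{t-j}+r_t,\qquad r_t=\Big|\sum_{j<h}\psi_jE(R_{t+h-j}\mid\mathcal F_t)\Big|,
$$
where $E(r_t)\le\|\psi\|_1E|R_0|$. Define $a_j$ by $\sum_ja_js^j=\sum_j\psi_{h+j}s^j/\psi(s)$. These coefficients decay geometrically and sum to $-A$, and the inequality becomes
$$
\sum_{j\ge0}a_jX_{t-j}\ge-(1+A)\mu-r_t .\tag{A.1}
$$
Choose $\lambda\in(0,1)$ so close to 1 that $\sum_j|a_j|(\lambda^{-j}-1)\le A/2$. Then
$$
\sum_ja_j\lambda^{|k-j|}\le-\tfrac A2\lambda^{|k|}\qquad\text{for all }k\in\mathbb Z .
$$
Multiply (A.1) at time $t-k$ by $\lambda^{|k|}$ and sum over $k\in\mathbb Z$. All series converge in $L^1$. As the process is non-negative, we obtain
$$
\tfrac A2X_t\le\tfrac A2\sum_k\lambda^{|k|}X_{t-k}\le\sum_k\lambda^{|k|}\big((1+A)\mu+r_{t-k}\big).
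$$
This implies (3.1). ∎

### A.2 Setting for the Proofs of Theorems 2 and 3

If $\psi\equiv1$, independent counts solve the problem, so let $\psi\not\equiv1$. Consider a sequence of PMFs $F=F_n$ of one of the following two kinds.

**(P)** Condition (T) holds, and $F=\mathrm{Poi}(\mu)$ with $\mu\to\infty$.

**(L)** Condition (T+) holds, $F$ is log-concave, and its Kolmogorov distance from $N(\mu,\sigma^2)$ tends to zero.

It suffices to construct the process for all large $n$, since a failure of either theorem would produce a sequence of counterexamples of this form.

We suppress the index $n$. Until Appendix A.6, constants $C,c>0$ do not depend on $n$. We write $S$ for the support of $F$, $\sigma^2$ for its variance, $z_y=(y-\mu)/\sigma$, and $\varphi$ for the standard normal density. Also, $\langle g,\omega\rangle=\sum_yg(y)\omega(y)$.

In both cases $F$ is log-concave and asymptotically normal. This implies the local limit property (cf. Bender, 1973)
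$$
\sigma\to\infty,\qquad\sup_{|z_y|\le K}|\sigma F(y)-\varphi(z_y)|\to0\quad\text{for every }K.\tag{A.2}
$$
Indeed, the largest atom tends to zero, so $\sigma\to\infty$ by Chebyshev's inequality. The average of $\sigma F$ over any fixed short $z$-interval converges to that of $\varphi$, and the interval contains points where $\sigma F$ is at least, and at most, its average. The inequality $F(y)\ge\min\{F(y'),F(y'')\}$ for $y'<y<y''$ now gives the lower bound in (A.2). The inequality $F(y)\le F(y')^2/F(2y'-y)$ then gives the upper bound. In particular, for each $K$, the set $S$ eventually contains all integers with $|z_y|\le K$.

**Histories and blocks.** Fix $A>0$ and $\theta\in(0,1)$ with $|\psi_j|\le A\theta^j$. A *history* is a sequence $(X_t)_{t\le0}$ that equals $\mu$ except at finitely many times. It determines the errors $\varepsilon_t$ by (2.2). Put $H_t=\sum_{j\ge0}\theta^j|\varepsilon_{t-j}|$, and call the history *calm* if $H_0\le3\sigma/(1-\theta)$. The constant history is calm. A calm history contributes at most $3A\theta^t\sigma/(1-\theta)$ in absolute value to $X_t-\mu$ at time $t\ge1$.

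A *block* of length $L$ for a calm history is an $S^L$-valued random vector $(X_1,\ldots,X_L)$ with finitely many values such that

- $E(X_t\mid X_1,\ldots,X_{t-1})=M_t$ for $t\le L$, and
- the extended history is calm at time $L$.

Its *occupation measure* is $O(y)=\sum_{t=1}^LP(X_t=y)$, which has total mass $L$.

**Rounding.** We use the mean-preserving rounding $[\xi]=\lfloor\xi+U\rfloor$ with an independent uniform variable $U$ on $[0,1)$ (see Weiß & Zhu, 2024b). It satisfies $E[\xi]=\xi$ and $|[\xi]-\xi|<1$. If $W$ has a compactly supported Lipschitz density $w$, then, uniformly in $\xi$ and $y$,
$$
P([\xi+\sigma W]=y)=\sigma^{-1}w\big((y-\xi)/\sigma\big)+O(\sigma^{-2}).\tag{A.3}
$$
Let $b_\xi$ be the PMF of $[\xi+\sigma W]$ for the triangular density $w(z)=(1-|z|)_+$. It has mean $\xi$, is bounded by $1/\sigma$, and is supported within $2\sigma$ of $\xi$.

An *idle step* draws $X_t$ from $b_{M_t}$. It gives $H_t\le\theta H_{t-1}+2\sigma$. Hence $O(\log(2+H_t/\sigma))$ idle steps make a history calm.

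### A.3 Blocks That Reach a Prescribed Count

**Lemma 1.** *There is a $c>0$ such that the following holds for all large $n$, with*
$$
\lambda(z)=(1+|z|)^{-3}e^{-c\min\{|z|,\sigma\}}.
$$
*For each $x\in S$, there are $P_x\in(0,1]$ and $2\le L_x\le C(1+|z_x|)$ such that every calm history admits a block of length $L_x$ with occupation measure $P_x\delta_x+G_x$. Here, $G_x$ is a finite non-negative combination of the PMFs $b_\xi$, and*
$$
F(x)\,G_x(y)\le C\sigma^{-1}\lambda(z_x)\,P_x\,F(y)\qquad\text{for all }y.\tag{A.4}
$$
*If $|z_x|\le K$, then $P_x\ge c_K>0$, and all centers $\xi$ satisfy $|\xi-\mu|\le C_K\sigma$.*

**Proof.** Write $u=x-\mu$ and $z=z_x$.

*Step 1: Executing a plan.* A *plan* consists of real numbers $e_1,\ldots,e_N$ with
$$
\sum_{k=1}^N\psi_{N-k}e_k=u,\qquad N\le C(1+|z|),\qquad\max_k|e_k|\le C|u| .
$$
Put $y^i_t=\sum_{k\le i}\psi_{t-k}e_k$ for $0\le i\le N$ and $t\ge\max\{i,1\}$. Set
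$$
B_1=\frac{3A}{1-\theta}+2\|\psi\|_1,\qquad D_0=\max_k|e_k|+B_1\sigma,\qquad\gamma=\frac{\sigma}{\sigma+D_0}.
$$
Note that $1/\gamma\le C(1+|z|)$.

At the times $k=1,\ldots,N$, toss a coin with success probability $\gamma$ until the first failure. Let $\tilde e_k=e_k$ for $k<N$ and $\tilde e_N=x-M_N$.

- After a success at time $k<N$, draw $X_k$ from $b_{M_k+e_k}$.
- After a success at time $N$, set $X_N=x$.
- After a failure at time $k$, draw $X_k$ from $b_{M_k-\sigma\tilde e_k/D_0}$.

The conditional mean is $M_k$, because $\gamma=(1-\gamma)\sigma/D_0$. All remaining steps are idle, up to a time $L_x=N+\lceil C\log(2+|z|)\rceil\ge2$ at which the history is calm.

If the first $N-1$ tosses succeed, then $|\tilde e_N-e_N|\le B_1\sigma$. Hence $|\tilde e_k|\le D_0$ whenever a coin is tossed. If there have been $i$ successes up to time $t$, every $\varepsilon_k$ with $1\le k\le t$ differs from $e_k\mathbf 1_{\{k\le i\}}$ by at most $\max\{3,B_1\}\sigma$. Therefore,
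$$
|X_t-\mu-y^i_t|\le B\sigma
$$
with a constant $B$ that depends only on $\psi$.

Let $J_i$ be the set of integers within $B\sigma$ of $\mu+y_t^i$ for some $t$ with $(i,t)\ne(N,N)$. Except for the final success, each observation is drawn from some $b_\xi$. So $P_x=\gamma^N$ and
$$
G_x(y)\le\sigma^{-1}L_x\sum_{i=0}^N\gamma^i\mathbf 1_{J_i}(y).
$$
The last assertion of the lemma is now clear. It remains to find plans with $J_i\subset S$ and
$$
L_x\sum_{i=0}^N\gamma^{i-N}\max_{y\in J_i}\frac{F(x)}{F(y)}\le C\lambda(z).\tag{A.5}
$$
For $|z|\le K_0$, where $K_0$ is a large constant fixed below, take $N=1$ and $e_1=u$. Then (A.2) gives both claims.

*Step 2: Ramps.* Let $|z|>K_0$. We describe the plans for $u>0$. For $u<0$, negate the plan for $|u|$.

Put $T^*=\max_hT_h>0$, and let $h^*$ be the last index attaining this maximum. Put
$$
T'=\max_{h>h^*}T_h<T^*,\qquad\Psi=\max_j|\psi_j|,\qquad\Theta=\sum_hT_h .
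$$
Let $\kappa>0$ be a small constant, depending only on $\psi$, with $T'/T^*+3\kappa\Psi\le1-\kappa$. Below we choose $\Delta\in(0,\kappa u]$ and a ramp
$$
0=r_0<r_1<\cdots<r_m=(u-\Delta)/T^* .
$$
Summation by parts gives, for $i\le m$ and $h\ge0$,
$$
v_h^i:=\sum_{k=1}^i\psi_{i+h-k}r_k=T_hr_i-\sum_{k=1}^iT_{h+i-k+1}(r_k-r_{k-1}).\tag{A.6}
$$
By (T), $v_h^i\le T_hr_i$.

Let $N=m+h^*$. Take $e_k=r_k$ for $k\le m$ and $e_k=0$ for $m<k\le N$, and then add $d=u-v^m_{h^*}$ to $e_N$. We have $d\ge\Delta$, and both choices below give $d\le3\Delta$. For $i<N$, the value $y^i_t$ is one of the $v_h^{\min\{i,m\}}$. For $j\ge1$,
$$
y^N_{N+j}=v^m_{h^*+j}+d\psi_j\le(T'/T^*+3\kappa\Psi)u\le u-\Delta .
$$
Consequently,
$$
y_t^i\le T^*r_{\min\{i,m\}}\le u-\Delta\qquad\text{for all }(i,t)\ne(N,N).\tag{A.7}
$$

*Step 3: Case (P).* Take
$$
\Delta=\kappa\min\{u,\mu\},\qquad m=\lceil\Theta u/(T^*\Delta)\rceil,\qquad r_k=kr_m/m .
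$$
The increments of the ramp are at most $\Delta/\Theta$, so (A.6) gives $v_h^i\ge T_hr_i-\Delta$. Hence $d\le2\Delta$ and $y_t^i\ge-(1+2\Psi)\Delta$. Choose $\kappa$ so small that $(2+2\Psi)\kappa\le1/4$. Choose $K_0$ and $n$ so large that $B\sigma\le\Delta/2$.

Since $\Delta\ge u/m$, inequality (A.7) yields
$$
u-y_t^i-B\sigma\ \ge\ \frac{u\,(1+(m-i)_+)}{2m}\ \ge\ \frac{c_1j}{N}\,u,
$$
where $j=N+1-i$ and $c_1=1/(4h^*+4)$. Note that $c_1j/N\le1/2$. For either sign of $u$, each $y\in J_i$ thus lies between $\mu$ and $\mu+(1-c_1j/N)u$, or within $\min\{|u|,\mu\}/4$ of $\mu$. In particular, $0\le y\le\max\{x,2\mu\}$.

Let $I(y)=y\log(y/\mu)-y+\mu$. This function is convex and vanishes at $\mu$. It satisfies $I(y)\le(y-\mu)^2/\mu$ and $I(x)\ge\min\{|u|,\mu\}^2/(3\mu)$. It follows that
$$
I(y)\le(1-c_1j/N)\,I(x)\qquad\text{for }y\in J_i .
$$
Moreover, $N\le C|u|/\min\{|u|,\mu\}$. Treating $|u|\le\mu$ and $u>\mu$ separately, we get
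$$
I(x)/N\ge cQ,\qquad Q=\min\{z^2,\mu\}\,\big(1+(\log(|z|/\sigma))_+\big).
$$
By Stirling's formula, $F(y)$ lies between constant multiples of $e^{-I(y)}/\sqrt{y+1}$. Also, $\sqrt{(y+1)/(x+1)}\le C(1+|z|)$ for $y\le\max\{x,2\mu\}$. So the left-hand side of (A.5) is at most
$$
C(1+|z|)^2\sum_{j\ge1}\big(C(1+|z|)\big)^{j-1}e^{-cjQ},
$$
with constants that do not depend on $K_0$. By taking $K_0$ and $n$ large, $Q/\log(2+|z|)$ becomes as large as we wish, uniformly for $|z|>K_0$. Since also $Q\ge\min\{|z|,\sigma\}$, we obtain (A.5).

*Step 4: Case (L).* Again let $u>0$. By (T+), there is a $C_1$ with
$$
\sum_{j>h}T_j\le C_1T_h,\qquad|\psi_j|\le C_1T_{h^*+j}.
$$
Take $\Delta=\kappa u$ and $r_k=r_m(1+\kappa/C_1)^{k-m}$ for $1\le k\le m$, where $m\ge1$ is minimal with $r_1\le\sigma$. Then $N\le C\log(2+|z|)$, and (A.6) gives
$$
v_h^i\ge(1-\kappa)T_hr_i-T^*\sigma .
$$
Hence $d\le2\kappa u+T^*\sigma\le3\Delta$ if $K_0$ is large. For small $\kappa$,
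$$
y^N_{N+j}\ge T_{h^*+j}\,u\,\big((1-\kappa)^2/T^*-3\kappa C_1\big)-T^*\sigma\ge-T^*\sigma .
$$
Together with (A.7), this shows for large $K_0$ that every $J_i$ lies between $\mu-(B+T^*)\sigma$ and $x-\kappa u/2$. Since $S$ is an interval, $J_i\subset S$.

Let $y_1=\lceil\mu+\sigma\rceil$. By (A.2), $F(y_1)/F(\lceil\mu\rceil)\to e^{-1/2}$. Log-concavity then gives $F(y+1)\le e^{-1/(3\sigma)}F(y)$ for $y\ge y_1$. For $y\in J_i$ with $y<y_1$, property (A.2) gives $F(y)\ge cF(y_1)$. So $F(x)/F(y)\le Ce^{-c|z|}$ on every $J_i$. The case $u<0$ is symmetric. As
$$
L_x(N+1)\gamma^{-N}\le\exp\big(C\log^2(2+|z|)\big),
$$
we again obtain (A.5). ∎

### A.4 Test Densities and a Rigidity Lemma

Let $\{e_t'\}$ be a bounded stationary martingale difference sequence. Let $\{W_t\}$ be i.i.d., centered and independent of $\{e_t'\}$, with a compactly supported Lipschitz density $w$. Put $e_t=e_t'+W_t$. We call the density
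$$
f(z)=E\,w\Big(z-e_0'-\sum_{j\ge1}\psi_je_{-j}\Big)
$$
of $\sum_{j\ge0}\psi_je_{-j}$ a *test density*. It is continuous and compactly supported.

**Lemma 2.** *For every test density $f$, there is a $C$ with the following property. For each $L$ and all large $n$, every calm history admits a block of length at most $L+C$ whose occupation measure $O$ is supported on $\{|z_y|\le C\}$ and satisfies*
$$
|\sigma O(y)-Lf(z_y)|\le C(1+L/\sigma)\qquad\text{for all }y.
$$

**Proof.** Set $X_t=[M_t+\sigma e_t]$ for $1\le t\le L$, and add a bounded number of idle steps. The conditional means are correct, and $|\varepsilon_t-\sigma e_t|<1$ for $t\le L$. So all values lie within $C\sigma$ of $\mu$, and for $t\le L$,
$$
(M_t-\mu)/\sigma=\sum_{j\ge1}\psi_je_{t-j}+O(\theta^t+1/\sigma).
$$
Condition on everything except $W_t$ and the rounding at time $t$, and apply (A.3). This gives $\sigma P(X_t=y)=f(z_y)+O(\theta^t+1/\sigma)$. Now sum over $t$. Each idle step adds at most 1 to $\sigma O(y)$. ∎

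**Lemma 3.** *Assume (T) and $\psi\not\equiv1$. Let $\nu=\nu^+-\nu^-$, where $\nu^\pm$ are finite positive measures on $\mathbb R$, not necessarily mutually singular. Suppose that $\nu(\mathbb R)\le0$, that $\int e^{c|z|}d\nu^-<\infty$ for some $c>0$, and that*
$$
\int (f/\varphi)\,d\nu\ge0\qquad\text{for every test density }f .
$$
*Then $\nu(dz)=a\,z\varphi(z)\,dz$ for some $a\in\mathbb R$.*

**Proof.** Let $\mathcal Z$ be the class of variables $Z=\sum_j\psi_je'_{-j}$ with $\{e_t'\}$ a bounded stationary martingale difference sequence. It is closed under multiplication by real numbers. Let $\mathrm{He}_k$ be the monic Hermite polynomials for $\varphi$.

*Step 1: Gaussian smoothing.* For $Z\in\mathcal Z$ and $0<r\le1/2$, let $f_r$ be the density of $rZ$ plus an independent $N(0,1-r^2)$ variable. We claim that
$$
\int(f_r/\varphi)\,d\nu\ge0.\tag{A.8}
$$
Put $v=(1-r^2)/\|\psi\|_2^2$. Let the i.i.d. variables $W_t^K$ have a density proportional to $e^{-x^2/(2v)}\min\{1,(2-|x|/K)_+\}$. The cutoff is even and non-increasing in $|x|$, so $Ee^{\ell W_t^K}\le e^{\ell^2v/2}$ for all $\ell\in\mathbb R$. For large $K$, the density of $W_t^K$ is at most
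$$
Ce^{-x^2/(2v)}\le Ce^{-\ell x+\ell^2v/2}.
$$
Condition on $W^K_{-1},W^K_{-2},\ldots$ and optimize over $\ell$. This shows that the density of $\sum_j\psi_jW^K_{-j}$ is at most $C\exp(-x^2/(2(1-r^2)))$. It also converges pointwise to the $N(0,1-r^2)$ density as $K\to\infty$.

Since $Z$ is bounded, the test densities belonging to $re_t'+W_t^K$ are therefore bounded by $C_r\varphi$ and converge to $f_r$. Dominated convergence proves (A.8).

*Step 2: Expansion.* We have $f_r(z)/\varphi(z)=R(rz,r)$, where
$$
R(y,r)=(1-r^2)^{-1/2}\,E\exp\Big(-\frac{y^2-2yZ+r^2Z^2}{2(1-r^2)}\Big).
$$
This function is smooth and bounded on $\mathbb R\times[0,1/2]$, and it tends to zero as $|y|\to\infty$, uniformly in $r$. Mehler's formula identifies its homogeneous Taylor terms at the origin and gives, for every $k$,
$$
\Big|R(rz,r)-\sum_{j=0}^k\frac{r^j}{j!}\,E\,\mathrm{He}_j(Z)\,\mathrm{He}_j(z)\Big|\le C\big(r(1+|z|)\big)^{k+1}.\tag{A.9}
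$$
For $|rz|\le1$, this is Taylor's theorem. For $|rz|>1$, it follows from the boundedness of $R$.

*Step 3: The measure $\nu^+$ has all moments.* Let $k\ge4$ be even, and let $\zeta$ follow the Gauss–Hermite quadrature law with $k/2$ nodes. Its moments below order $k$ are standard normal. By the quadrature remainder formula, its $k$th moment is smaller than the normal one, and $Ee^{y\zeta}<e^{y^2/2}$ for $y\ne0$.

Take $Z=\sum_j\psi_j\zeta_{-j}/\|\psi\|_2$ with i.i.d. copies $\zeta_t$. By the additivity of cumulants,
$$
E\,\mathrm{He}_j(Z)=0\ \ (1\le j<k),\qquad E\,\mathrm{He}_k(Z)<0 .\tag{A.10}
$$
Also, $R(y,0)=Ee^{yZ-y^2/2}<1$ for $y\ne0$.

Let $\phi_r(z)=(1-R(rz,r))/r^k$. By (A.9), $|\phi_r(z)|\le C(1+|z|)^k$, and $\phi_r\to c\,\mathrm{He}_k$ pointwise as $r\to0$, with $c>0$. Moreover, $\phi_r$ is bounded below, uniformly for small $r$. To see this, fix a small $\delta>0$.

- If $r(1+|z|)\le\delta$, then (A.9) gives $\phi_r(z)\ge c\,\mathrm{He}_k(z)-C\delta(1+|z|)^k\ge-C'$.
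- Otherwise, $|rz|\ge\delta/2$ for small $r$. By compactness and the decay of $R$, we have $R(y,r)\le1$ for all $|y|\ge\delta/2$ once $r$ is small.

From (A.8) and $\nu(\mathbb R)\le0$, we get $\int\phi_r\,d\nu^+\le\int\phi_r\,d\nu^-\le C$. Fatou's lemma gives $\int z^k\,d\nu^+<\infty$.

*Step 4: For each $k\ge2$, $E\,\mathrm{He}_k(Z)$ takes both signs on $\mathcal Z$.* If $k$ is even, a large multiple of any non-zero $Z$ gives a positive value. A negative value is given by (A.10), or by $Z=0$ if $k=2$.

If $k$ is odd, it suffices to find a $Z$ with $E(Z^k)\ne0$ and to use its large positive and negative multiples. Let $\chi_1,\ldots,\chi_{l+1}$ be independent symmetric signs. Put $e_i'=\chi_i$ for $i\le l$ and
$$
e'_{l+1}=s\,\chi_{l+1}\mathbf 1_{\{\chi_1=\cdots=\chi_l=1\}},
$$
with all other $e_i'$ equal to zero. The sum
$$
\Gamma(s)=\sum_{t\ge1}E\Big(\sum_{i\le t}\psi_{t-i}e_i'\Big)^k
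$$
is a polynomial in $s$. Its coefficient of $s^2$ is
$$
2^{-l}\binom k2\sum_{j\ge0}\psi_j^2\,(\psi_{j+1}+\cdots+\psi_{j+l})^{k-2}.
$$
As $l\to\infty$, the last sum tends to $\sum_j\psi_j^2T_{j+1}^{k-2}$, which is positive. Indeed, all its terms are non-negative by (T). As $\psi\not\equiv1$, there is a smallest $h\ge1$ with $T_h>0$, and then $\psi_{h-1}$ equals $1$ or $-T_h$.

So $\Gamma(s)\ne0$ for some $l$ and $s$. Repeat independent copies of this finite sequence with period $L$, and shift them by a uniform random phase. This defines $Z_L\in\mathcal Z$. Since $\psi$ is summable, $L\,E(Z_L^k)\to\Gamma(s)$ as $L\to\infty$.

*Step 5: Conclusion.* Put $a_k=\int\mathrm{He}_k\,d\nu$. Letting $r\to0$ in (A.8) gives $a_0\ge0$, so $a_0=0$. Suppose that $k\ge2$ is minimal with $a_k\ne0$. Since $E(Z)=0$, equations (A.8) and (A.9) give
$$
0\le\frac{r^k}{k!}\,a_k\,E\,\mathrm{He}_k(Z)+O(r^{k+1})\qquad\text{for every }Z\in\mathcal Z .
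$$
This contradicts Step 4.

Thus all moments of $\nu-a_1z\varphi(z)\,dz$ vanish. So the positive measures
$$
\nu^++(-a_1z)_+\varphi(z)\,dz\qquad\text{and}\qquad\nu^-+(a_1z)_+\varphi(z)\,dz
$$
have the same moments. The second has an exponential moment and is therefore determined by its moments. Hence the two measures are equal. ∎

### A.5 Mixtures of Blocks

Define
$$
V(x)=1+x^2+L_x^2/P_x,\qquad\|\omega\|=\sum_{x\in S}|\omega(x)|V(x),\qquad D(y)=z_y(1-|z_y|)_+F(y).
$$
The measure $G_x$ has mass $L_x-P_x\ge L_x/2$. Summing (A.4) over $y$ therefore gives
$$
F(x)L_x^2/P_x\le C\sigma^{-1}(1+|z_x|)^{-2}.
$$
Hence $\|F\|<\infty$. For a given calm history, call a block *permitted* if it has length at most $\sigma$ or is one of the blocks of Lemma 1.

**Lemma 4.** *For all large $n$, every calm history and every $\delta>0$, there are finitely many permitted blocks with occupation measures $O_i$, weights $w_i\ge0$, and an $a\in\mathbb R$ such that*
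$$
\Big\|\sum_iw_iO_i-F-aD\Big\|\le\delta .
$$

**Proof.** Suppose that the claim fails, for some calm history, along a subsequence. The measures $\sum_iw_iO_i-aD$ form a convex cone, and $F$ is not in its closure. By the Hahn–Banach theorem, there are functions $g=g_n$ on $S$ with $|g|\le C_nV$ and
$$
\langle g,O\rangle\ge0\ \text{ for all permitted blocks},\qquad\langle g,D\rangle=0,\qquad\langle g,F\rangle<0 .
$$
Let $g^\pm$ be the positive and negative parts of $g$. Normalize so that $\langle g^-,F\rangle=1$. Then $\langle g^+,F\rangle<1$. Lemma 1 gives
$$
P_x\,g(x)\ge-\langle g,G_x\rangle,\tag{A.11}
$$
and hence, by (A.4),
$$
F(x)\,g^-(x)\le C\sigma^{-1}\lambda(z_x).\tag{A.12}
$$

Let $\nu_n^\pm=\sum_yg^\pm(y)F(y)\delta_{z_y}$. By (A.12), the probability measures $\nu_n^-$ are tight. Along a further subsequence, they converge weakly to a probability measure $\nu^-$ with density at most $Ce^{-c|z|}$. We may also assume that $\nu_n^+$ converges vaguely to a measure $\nu^+$ of mass at most 1. So $\nu=\nu^+-\nu^-$ satisfies $\nu(\mathbb R)\le0$.

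By (A.2), we have $\sigma^{-1}\sum_{|z_y|\le K}|g(y)|\le C_K$ for large $n$, and
$$
\sigma^{-1}\sum_yg(y)f(z_y)\to\int(f/\varphi)\,d\nu\tag{A.13}
$$
for every continuous $f$ with compact support.

The blocks of Lemma 2 are permitted for large $n$. Divide $\langle g,O\rangle\ge0$ by $L$, let $n\to\infty$, and then let $L\to\infty$. This gives $\int(f/\varphi)\,d\nu\ge0$ for every test density. By Lemma 3, $\nu(dz)=az\varphi(z)\,dz$. The condition $\langle g,D\rangle=0$ gives $\int z(1-|z|)_+\,d\nu=0$ in the limit. So $a=0$, i.e., $\nu=0$.

The translates of the triangular density are equicontinuous. Thus (A.3) and (A.13) with $\nu=0$ imply
$$
\sup_{|\xi-\mu|\le K\sigma}|\langle g,b_\xi\rangle|\to0\qquad\text{for every }K .
$$
By (A.11) and the last assertion of Lemma 1, $g^-(x)\to0$ uniformly on $\{|z_x|\le K\}$, for every $K$. Hence $\nu^-=0$. This is impossible, because $\nu^-$ is a probability measure. ∎

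### A.6 Completion of the Proofs of Theorems 2 and 3

Fix a large $n$. From now on, constants may depend on $n$.

*Step 1: Concatenation.* Start from the constant history. Before the $k$th block, the current history is calm and belongs to a countable set. Apply Lemma 4 with $\delta=\delta_02^{-k}$, where $\delta_0>0$ is small. Choose block $i$ with probability $w_i/\sum_jw_j$ and run it. This defines a process $(X_t)_{t\ge1}$ whose conditional mean given the past is $M_t$.

Let $\omega=\sum_iw_iO_i$, and let $L^{(i)}$ be the length of block $i$. Since $\omega\ge0$ and $D$ takes both signs, $|a|\le C$. Hence $\|\omega\|\le C$. Since $D$ vanishes for $|z_y|\ge1$,
$$
\sum_iw_iL^{(i)}=\omega(S)\ge c>0 .
$$
The total weight of the block of Lemma 1 for the count $x$ is at most $\omega(x)/P_x$. So
$$
\sum_iw_i\big(L^{(i)}\big)^2\le\sigma\,\omega(S)+\|\omega\|\le C .
$$
By the Cauchy–Schwarz inequality, $\sum_iw_i\ge c'>0$.

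Let $\Lambda_k$ be the length of the $k$th block that is run, and let $E_k$ denote the expectation given everything before this block. Let $f$ be a bounded function on $S$ with $\langle f,F\rangle=\langle f,D\rangle=0$, and let $\Sigma_k$ be the sum of $f(X_t)$ over the $k$th block. The above bounds give
$$
E_k(\Lambda_k^2)\le C,\qquad E_k\sum_{t\in\text{block }k}X_t^2\le C,\qquad|E_k(\Sigma_k)|\le C_f2^{-k}.\tag{A.14}
$$

*Step 2: Sums over windows.* At most $\ell$ blocks begin in a window $(s,s+\ell]$, and whether block $k$ does so is known before it is chosen. By (A.14) and the orthogonality of martingale differences, the sum of their $\Sigma_k$ has $L^1$-norm at most $C_f\sqrt\ell$.

This sum differs from $\sum_{t=s+1}^{s+\ell}f(X_t)$ by at most $\|f\|_\infty$ times the sum of the lengths of the blocks containing $s$ and $s+\ell$. Summed over $s\le N$, the lengths of the blocks containing $s$ add up to at most $\sum_{k\le N}\Lambda_k^2$. Consequently,
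$$
\limsup_{N\to\infty}\frac1N\sum_{s=1}^NE\Big|\sum_{t=s+1}^{s+\ell}f(X_t)\Big|\le C_f\sqrt\ell,\qquad\frac1N\sum_{t=1}^NE(X_t^2)\le C.\tag{A.15}
$$

*Step 3: A stationary limit.* Average the laws of $(X_{s+t})_{t\in\mathbb Z}$ over $s=1,\ldots,N$. By (A.15), these averages are tight. Any limit point is the law of a stationary $S$-valued process with finite variance, which we again denote by $\{X_t\}$.

Let $\chi$ be the indicator of a finite word. The identity
$$
E\big((X_t-M_t)\,\chi(X_{t-1},\ldots,X_{t-j})\big)=0
$$
passes to the limit, because second moments are bounded and $\sum_j|\pi_j|<\infty$. So the limit process is exactly linear. Also, (A.15) gives $E|\sum_{t=1}^\ell f(X_t)|\le C_f\sqrt\ell$, so the ergodic averages of $f(X_t)$ vanish almost surely.

*Step 4: An ergodic component.* By the law of large numbers for martingale differences, the ergodic averages of $(X_t-M_t)\chi(X_{t-1},\ldots,X_{t-j})$ vanish almost surely. There are countably many words. Hence almost every ergodic component is exactly linear and, in particular, has mean $\mu$.

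Choose bounded functions $f_1,f_2$ with
$$
\langle f_1,F\rangle=\langle f_2,D\rangle=1,\qquad\langle f_1,D\rangle=\langle f_2,F\rangle=0 .
$$
Apply Step 3 to the countably many functions $\mathbf 1_{\{y\}}-F(y)f_1-D(y)f_2$ with $y\in S$. It follows that the marginal PMF of almost every component has the form $a_1F+a_2D$. We have
$$
\sum_y(y-\mu)F(y)=0,\qquad\sum_y(y-\mu)D(y)>0 .
$$
As the mean is $\mu$, this forces $a_2=0$, and then $a_1=1$. So almost every component is a stationary, ergodic and exactly linear count process with marginal PMF $F$. This completes the proofs of Theorems 2 and 3. ∎

### A.7 Proof of Corollary 1

A spectral density is the $L^1$-limit of its Fejér means plus small positive constants. By the Fejér–Riesz theorem, these are spectral densities of invertible moving averages. Since $L^1$-convergence of spectral densities implies uniform convergence of the ACFs, it suffices to treat an ARMA transfer function $\psi$.

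Let $|T_h|\le A'\theta^h$ with $\theta\in(0,1)$, and put $K=4A'/T_0$. For small $\delta>0$, let $\tau=1-\delta$ and $\tau'=\tau-K\delta$, and define
$$
\tilde\psi(s)=\psi(s)\,\frac{1-\tau's}{1-\tau s}=\psi(s)\Big(1+K\delta\sum_{k\ge1}\tau^{k-1}s^k\Big).
$$
This transfer function is causal and invertible. Its tail sums are $\tilde T_0=(1+K)T_0$ and, for $h\ge1$,
$$
\tilde T_h=T_h+KT_0\tau^{h-1}+K\delta\,\tau^{h-1}\sum_{i=1}^{h-1}\tau^{-i}T_i .
$$
For small $\delta$, the first and third terms are each at most $KT_0\tau^{h-1}/4$ in absolute value. So $\tilde\psi$ satisfies (T+).

On the unit circle,
$$
\frac{|1-\tau's|^2}{|1-\tau s|^2}=\frac{\tau'}{\tau}+\frac{(1-\tau')^2-(\tau'/\tau)(1-\tau)^2}{|1-\tau s|^2}.
$$
Here, $\tau'/\tau=1+O(\delta)$, and the numerator of the last term is $O(\delta^2)$. The average of $|1-\tau s|^{-2}$ over the circle is $1/(1-\tau^2)=O(1/\delta)$. Hence $|\tilde\psi|^2-|\psi|^2$ has $L^1$-norm $O(\delta)$, and $\sup_h|\tilde\rho(h)-\rho(h)|=O(\delta)$. Theorems 2 and 3 give the remaining assertions. ∎
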